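\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newlist{paragraphlist}{enumerate}{1}
\setlist[paragraphlist,1]{leftmargin=*,label={\bfseries \arabic*}}

\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\co{\mathcal{O}}
\def\cd{\mathcal{D}}
\def\cf{\mathcal{F}}
\def\mm{\mathfrak{m}}
\def\Lam{\Lambda}
\def\qed{ Q.E.D. }
\DeclareMathOperator{\tr}{tr}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{An elementary proof of Poincar\'e duality and the hard Lefschetz theorem for non-Archimedean valuations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alesker defined a product and a convolution on a non-Archimedean analogue of the space of even convex valuations, and proved Poincar\'e duality and the hard Lefschetz theorem for both. His proof quotes the irreducibility of certain representations of $GL_n$ and the invertibility of a Radon transform. We give a short self-contained proof, in which these two results are replaced by orthogonality of additive characters and one Gauss integral.
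\end{abstract}

\tableofcontents

\section{Introduction.}
\begin{paragraphlist}
\item Smooth translation invariant valuations on convex bodies carry a product, due to Alesker \cite{alesker-04}, and a convolution, due to Bernig and Fu \cite{bernig-fu}. In \cite{A}, building on \cite{AB}, Alesker constructed counterparts of these operations over a non-Archimedean local field. He showed that the two resulting algebras are isomorphic and satisfy Poincar\'e duality and the hard Lefschetz theorem. The goal of this paper is to prove this theorem from the definitions.

\item The proof in \cite{A} rests on two external results. One is the irreducibility of certain degenerate principal series representations of $GL_n$ \cite{AB}, \cite{gourevitch}. It implies that the cosine transform is invertible, which is needed already to define the product. The other is the theorem of Petrov and Chernov that the Radon transform between Grassmannians of complementary dimensions is invertible (quoted in \cite{A}, Theorem 15.1).

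The mixed hard Lefschetz theorem and the Hodge--Riemann relations were conjectured in \cite{A-towards} and very recently proved in \cite{A-mixed}. The latter paper takes the algebra of \cite{A} and the invertibility of both transforms as its starting point (see Section 2 there). We do not treat these stronger statements, but we prove that both transforms are invertible.

\item The idea is as follows. At a fixed congruence level each transform acts between spaces of the same finite dimension. So it is enough to find in its image the indicator function of a congruence class of subspaces. Such a class is defined by the vanishing of a matrix modulo a power of the maximal ideal, and its indicator function is therefore an average of additive characters. For the Radon transform this observation is essentially the whole proof. For the cosine transform one also has to check that a single number is non-zero.

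In addition, we regard valuations as functions of decomposable multivectors. The product is then given by one formula, and its formal properties are inherited from the exterior algebra. No representation theory and no analytic manifolds are used.

\item Several ingredients have a history. The study of Radon and cosine transforms by Fourier analysis on an ambient space of vectors or matrices is well established over the reals \cite{koldobsky}, \cite{OR}, \cite{rubin}. Radon transforms on matrix spaces were treated by Petrov \cite{petrov} and, over non-Archimedean fields, by Chernov \cite{chernov}. We know the Petrov--Chernov theorem only through its quotation in \cite{A}, and do not claim that the idea of Section \ref{S:radon} is absent from their work. At the first congruence level that theorem is a case of Kantor's theorem \cite{kantor}. The integral in Lemma \ref{L:gauss} is essentially a Godement--Jacquet gamma factor \cite{GJ}; its analogue over a finite field was computed by Kondo \cite{kondo}.

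For real even valuations the product was expressed through Crofton measures in \cite{bernig-fu}, and through wedge products by Breiding, B\"urgisser, Lerario, and Mathis \cite{BBLM1}, \cite{BBLM2}. Section \ref{S:product} follows this pattern. The reduction of hard Lefschetz to integral transforms is due to Alesker \cite{alesker-HL}, \cite{A}. No result of the papers mentioned in this section is used in the proofs below.
\end{paragraphlist}

\section{Main results.}
\begin{paragraphlist}
\item Let $\FF$ be a non-Archimedean local field of any characteristic. All vector spaces over $\FF$ are finite dimensional. Let $\dim V=n$, and let $V^\vee$ be the dual space. Write $Gr_k^V$ for the Grassmannian of $k$-dimensional subspaces, and $D(V)$ for the line of complex Lebesgue measures on $V$.

As in \cite{A}, $Val_k(V)$ is the Banach space of continuous sections of the line bundle over $Gr_k^V$ with fiber $D(E)$ at $E$. A section is called smooth if its stabilizer in $GL(V)$ is open. Smooth sections form a subspace $Val_k^\infty(V)$. The direct sums over $k$ are denoted by $Val(V)$ and $Val^\infty(V)$.

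In Section \ref{S:valuations} we recall the pull-back $T^*$ and the push-forward $T_*$ under a linear map $T$, and the Fourier transform
$$\cf\colon Val_k(V)\to Val_{n-k}(V^\vee)\otimes D(V^\vee)^*.$$
Fix a lattice $\Lam\subset V$. Let $V_k\in Val_k^\infty(V)$ be the valuation which gives mass 1 to $E\cap\Lam$ for every $E\in Gr_k^V$. It spans the $GL(\Lam)$-invariants of degree $k$.

\item The following statement collects the main results of \cite{A}.
\begin{theorem}\label{T:main}
(1) There is a bilinear $GL(X)\times GL(Y)$-equivariant exterior product
$$\boxtimes\colon Val(X)\times Val^\infty(Y)\to Val(X\times Y),$$
continuous in the first argument, which satisfies the defining formulas of \cite{A}, Section 12. One has $\cf(\phi\boxtimes\psi)=\cf\phi\boxtimes\cf\psi$.

(2) Let $\Delta\colon V\to V\times V$ be the diagonal. The product $\phi\cdot\psi=\Delta^*(\phi\boxtimes\psi)$ makes $Val^\infty(V)$ a commutative associative graded algebra with unit $\chi:=V_0$.

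(3) For every non-zero $\phi\in Val_i(V)$ there is $\psi\in Val^\infty_{n-i}(V)$ with $\phi\cdot\psi\ne0$.

(4) For $0\le i<n/2$, multiplication by $V_1^{n-2i}$ is an isomorphism
$$Val_i^\infty(V)\to Val_{n-i}^\infty(V).$$

(5) Let $a\colon V\times V\to V$ be the addition. The convolution $\phi\ast\psi=a_*(\phi\boxtimes\psi)$ makes $Val^\infty(V)\otimes D(V)^*$ a commutative associative algebra with unit, graded by codegree, and $\cf(\phi\cdot\psi)=\cf\phi\ast\cf\psi$ for smooth $\phi,\psi$. The convolution pairing between degrees $i$ and $n-i$ is non-degenerate. For $n/2<i\le n$, convolution with $V_{n-1}^{\ast(2i-n)}$ is an isomorphism from degree $i$ onto degree $n-i$ (here $D(V)$ is trivialized by $\Lam$).
\end{theorem}

The two substantial steps are Theorem \ref{T:cosine} on the cosine transform and Theorem \ref{T:radon} on the Radon transform.
\end{paragraphlist}

\section{Reminder on lattices and characters.}\label{S:reminder}
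\begin{paragraphlist}
\item Let $\co\subset\FF$ be the ring of integers, $\mm$ its maximal ideal, and $q$ the cardinality of $\co/\mm$. A generator of $\mm$ has absolute value $q^{-1}$. We write $M_{k,l}$ for the additive group of $k\times l$ matrices over $\co$. Integrals over compact groups and their homogeneous spaces are taken with respect to the invariant probability measures. Lebesgue measure on $\FF^k$ gives mass 1 to $\co^k$.

When coordinates are needed we take $V=\FF^n$, $\Lam=\co^n$, and put $K=GL_n(\co)$. A \emph{frame} of $E\in Gr_k^V$ is a matrix $x\in M_{n,k}$ whose columns form an $\co$-basis of $E\cap\Lam$. The frames of $E$ form one orbit of $GL_k(\co)$ acting on the right, so we may average over them. The module $\Lam/(E\cap\Lam)$ is torsion free, hence free. Therefore every frame can be completed to a matrix in $K$, and $K$ acts transitively on frames with $k$ columns and on $Gr_k^V$.

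\item For $r\ge1$ let $K_r\subset K$ be the normal subgroup of matrices congruent to the identity modulo $\mm^r$. Its orbits on $Gr_k^V$ are open and finite in number. Let $C_r(Gr_k^V)$ be the space of $K_r$-invariant functions. It is spanned by the indicator functions $\delta_E$ of the orbits $K_rE$. The increasing union of these spaces is the space $C^\infty(Gr_k^V)$ of locally constant functions, which is dense in $C(Gr_k^V)$.

The group $K_r$ is stable under transposition. Hence the orthogonal complement for the standard bilinear form takes orbits to orbits, and
\begin{equation}\label{E:dim}
\dim C_r(Gr_k^V)=\dim C_r(Gr_{n-k}^V)<\infty.
\end{equation}
Below, the sign $\equiv$ means congruence modulo $\mm^r$.

\begin{lemma}\label{L:orbit}
Let $\binom{a}{b}$ be a frame of $E\in Gr_k^V$, where $a\in M_{k,k}$. Then $E$ is in the $K_r$-orbit of $\FF^k\times\{0\}$ if and only if $b\equiv0$. In this case $a\in GL_k(\co)$.
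\end{lemma}
{\bf Proof.} If $E=g(\FF^k\times\{0\})$ with $g\in K_r$, then the first $k$ columns of $g$ form a frame of $E$. Its lower block is $\equiv0$, hence so is that of every frame of $E$. Conversely, let $b\equiv0$. A frame has rank $k$ modulo $\mm$, so $a\in GL_k(\co)$. The matrix $\left(\begin{smallmatrix}1&0\\ ba^{-1}&1\end{smallmatrix}\right)\in K_r$ takes $\FF^k\times\{0\}$ to $E$. \qed

\item Given $r$, fix a character $\theta$ of the additive group $\co$ which is trivial on $\mm^r$ but not on $\mm^{r-1}$. For $b\in M_{l,k}$ we have
\begin{equation}\label{E:orth}
\int_{M_{k,l}}\theta(\tr(zb))\,dz=\begin{cases}1&\text{if } b\equiv0,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, if $b\not\equiv0$ then the values of $\tr(zb)$ cover $\mm^{r-1}$, so the integrand is a non-trivial character.
\end{paragraphlist}

\section{Space of valuations.}\label{S:valuations}
\begin{paragraphlist}
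\item In this section we rewrite the definitions in terms of multivectors. Let $Dec_k(V)\subset\wedge^kV$ be the cone of decomposable $k$-vectors, with $Dec_0(V)=\FF$. The norm $\|w\|$ of a multivector or a form is the largest absolute value of its coordinates. Let $w_E$ be the wedge product of the columns of a frame of $E$. It has norm 1 and is determined by $E$ up to a unit of $\co$.

A Lebesgue measure on $E$ is the same as a function on the line $\wedge^kE$ satisfying
\begin{equation}\label{E:hom}
\phi(tw)=|t|\,\phi(w),\qquad t\in\FF;
\end{equation}
its value at $v_1\wedge\dots\wedge v_k$ is the measure of $\co v_1+\dots+\co v_k$. Thus \emph{$Val_k(V)$ is the space of continuous functions on $Dec_k(V)$ satisfying (\ref{E:hom}).} We write $\phi(E):=\phi(w_E)$ and $\|\phi\|:=\max_E|\phi(E)|$. Then $|\phi(w)|\le\|\phi\|\,\|w\|$, so continuity at $w=0$ is automatic. In this way $Val_k(V)$ is identified $K$-equivariantly with $C(Gr_k^V)$, and $Val_k^\infty(V)$ with $C^\infty(Gr_k^V)$.

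The pull-back under a linear map $T\colon X\to Y$ is $(T^*\phi)(w)=\phi(Tw)$, where $T$ acts on multivectors in the usual way. It is a bounded operator, and $(TS)^*=S^*T^*$.

\item For $\alpha\in Dec_k(V^\vee)$ define $[\alpha]\in Val_k(V)$ by
$$[\alpha](w)=|\langle\alpha,w\rangle|.$$
It depends continuously on $\alpha$. Clearly $[-\alpha]=[\alpha]$, $[1]=\chi$, and $T^*[\alpha]=[T^\vee\alpha]$.

We say that $\psi\in Val_k(V)$ has \emph{Crofton measure} $\nu$ if
$$\psi=\int[\beta]\,d\nu(\beta),$$
where $\nu$ is a compactly supported complex Borel measure on $Dec_k(V^\vee)$. Let $Val^{Cr}(V)$ be the span of such valuations of all degrees. These spaces are preserved by pull-backs.

\item For $\beta\in\wedge^jV^\vee$ and $w\in\wedge^{i+j}V$ the contraction $\iota_\beta w\in\wedge^iV$ is defined by
$$\langle\alpha,\iota_\beta w\rangle=\langle\alpha\wedge\beta,w\rangle.$$
One has $\|\iota_\beta w\|\le\|\beta\|\,\|w\|$. If $\beta$ is decomposable and $W\in Gr_{i+j}^V$, then $\iota_\beta w_W\in Dec_i(W)$. For $j=1$ this is seen in a basis of $W$ in which all vectors but one lie in $\ker\beta$, and the general case follows by iteration.

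\item Choose $0\ne\omega\in\wedge^nV$, and let $\omega^\vee\in\wedge^nV^\vee$ be the dual element. The Fourier transform of $\phi\in Val_k(V)$ is
$$(\cf\phi)(\gamma)=\phi(\iota_\gamma\omega),\qquad\gamma\in Dec_{n-k}(V^\vee).$$
The tensor $\cf\phi\otimes[\omega^\vee]$ does not depend on $\omega$. So we get a $GL(V)$-equivariant map to $Val_{n-k}(V^\vee)\otimes D(V)$, where $D(V)=D(V^\vee)^*$. In particular $\cf$ preserves smoothness. On the fiber over $E$ it is the canonical isomorphism $D(E)\simeq D(E^\perp)\otimes D(V)$, which is the definition in \cite{A}.

From now on we choose $\omega$ for every space, compatibly with duals and with $\omega_{X\times Y}=\omega_X\wedge\omega_Y$, and omit the factors $D(V)$, $D(V)^*$. On $\FF^n$ we take the standard $\omega$. The maps $\gamma\mapsto\iota_\gamma\omega$ and $w\mapsto\iota_w\omega^\vee$ are mutually inverse up to sign, and $\alpha\wedge\gamma=\pm\gamma\wedge\alpha$. Hence
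\begin{equation}\label{E:fourier}
\cf\circ\cf=Id,\qquad \cf[\alpha]=[\iota_\alpha\omega].
\end{equation}
In particular $\cf$ maps $Val^{Cr}(V)$ to $Val^{Cr}(V^\vee)$. The push-forward is, by definition, $T_*=\cf\circ(T^\vee)^*\circ\cf$.
\end{paragraphlist}

\section{Cosine transform.}\label{S:cosine}
\begin{paragraphlist}
\item For $F\in Gr_{n-k}^V$ let $\beta_F$ be a generator of norm 1 of the line $\wedge^kF^\perp\subset\wedge^kV^\vee$. Then $[\beta_F]=p_F^*\mu_F$, where $p_F\colon V\to V/F$ is the projection and $\mu_F\in D(V/F)$ gives mass 1 to $p_F(\Lam)$. The cosine transform is
$$\cd f=\int_{Gr_{n-k}^V}[\beta_F]\,f(F)\,dF.$$
This is the operator $\cd$ of \cite{A}, written in the trivializations given by $\Lam$. It commutes with $K$.

\begin{theorem}\label{T:cosine}
The map $\cd\colon C^\infty(Gr_{n-k}^V)\to Val_k^\infty(V)$ is bijective.
\end{theorem}

The case $k=0$ is trivial. Let $k\ge1$, and fix $r$ and $\theta$ as in Section \ref{S:reminder}. We will need one lemma.

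\item \begin{lemma}\label{L:gauss}
For all $k\ge 1$ and all real $s>0$,
$$G_k(s):=\int_{M_{k,k}}|\det y|^s\,\theta(\tr y)\,dy\ne0.$$
\end{lemma}
{\bf Proof.} On $\co$ we have $|t|^s=1-\sum_{j\ge1}c_j\mathbf{1}_{\mm^j}(t)$, where $c_j=q^{-(j-1)s}-q^{-js}>0$. The integral of $\theta$ over $\mm^j$ is $0$ for $0\le j<r$ and $q^{-j}$ for $j\ge r$. Hence $G_1(s)<0$.

Let $k\ge2$. Outside a set of measure zero the lower right block $z\in M_{k-1,k-1}$ of $y$ is invertible over $\FF$, and we can write
$$y=\begin{pmatrix}t&uz\\ v&z\end{pmatrix},\qquad \det y=(t-uv)\det z.$$
Here $t\in\co$, $v\in M_{k-1,1}$, and $u$ runs over the set $U_z$ of rows in $\FF^{k-1}$ for which $uz$ is integral. The substitution $u\mapsto uz$ multiplies Lebesgue measure by $|\det z|$. Therefore
$$G_k(s)=\int_{M_{k-1,k-1}}|\det z|^{s+1}\theta(\tr z)\int_{U_z}J(u)\,du\,dz,$$
where
$$J(u)=\int_{M_{k-1,1}}\int_\co|t-uv|^s\,\theta(t)\,dt\,dv.$$

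Suppose that some entry of $u$ is not in $\mm^r$. Then the values of $uv$ cover $\mm^{r-1}$, so there is $v_0\in M_{k-1,1}$ with $uv_0\in\co$ and $\theta(uv_0)\ne1$. The shift $(t,v)\mapsto(t+uv_0,v+v_0)$ gives $J(u)=\theta(uv_0)J(u)$. Thus $J(u)=0$.

If all entries of $u$ are in $\mm^r$, the shift $t\mapsto t+uv$ gives $J(u)=G_1(s)$. These $u$ belong to $U_z$ and form a set of measure $q^{-r(k-1)}$. Consequently
$$G_k(s)=q^{-r(k-1)}\,G_1(s)\,G_{k-1}(s+1),$$
and the lemma follows by induction on $k$. \qed

\item {\bf Proof of Theorem \ref{T:cosine}.} Let $x,x_0$ be frames of $E,E_0\in Gr_k^V$. We claim that
\begin{equation}\label{E:crofton}
\int_{M_{k,n}}|\det(\xi x)|\,\theta(\tr(\xi x_0))\,d\xi=G_k(1)\,\delta_{E_0}(E).
\end{equation}
Neither side changes if $(x,x_0)$ is replaced by $(gx,gx_0)$ with $g\in K$. So we may assume that $x=\binom{1_k}{0}$. Write $x_0=\binom{a}{b}$ and $\xi=(y\ \ z)$, with $a,y\in M_{k,k}$. The left hand side becomes
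$$\int_{M_{k,k}}|\det y|\,\theta(\tr(ya))\,dy\cdot\int_{M_{k,n-k}}\theta(\tr(zb))\,dz.$$
By (\ref{E:orth}) and Lemma \ref{L:orbit} the second factor is $\delta_{E_0}(E)$. When it is non-zero we have $a\in GL_k(\co)$, and the substitution $y\mapsto ya^{-1}$ turns the first factor into $G_k(1)$. This proves (\ref{E:crofton}).

Let $\xi_\wedge\in Dec_k(V^\vee)$ be the wedge product of the rows of $\xi$. Almost every $\xi$ has rank $k$, and then
$$|\det(\xi x)|=[\xi_\wedge](E)=\|\xi_\wedge\|\,[\beta_{\ker\xi}](E).$$
The measure $\|\xi_\wedge\|\,\theta(\tr(\xi x_0))\,d\xi$ is invariant under right multiplication by $K_r$. So its image under $\xi\mapsto\ker\xi$ is a $K_r$-invariant measure on $Gr_{n-k}^V$. On each $K_r$-orbit such a measure is a multiple of $dF$. Hence it equals $f(F)\,dF$ with $f\in C_r(Gr_{n-k}^V)$, and (\ref{E:crofton}) reads $\cd f=G_k(1)\,\delta_{E_0}$.

By Lemma \ref{L:gauss} the map $\cd\colon C_r(Gr_{n-k}^V)\to C_r(Gr_k^V)$ is onto. By (\ref{E:dim}) it is bijective. This holds for every $r$. \qed

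\begin{corollary}\label{C:dense}
One has $Val^\infty(V)\subset Val^{Cr}(V)$. The valuations $[\alpha]$ span a dense subspace of $Val(V)$.
\end{corollary}
{\bf Proof.} Formula (\ref{E:crofton}) provides a Crofton measure for each $\delta_{E_0}$. Smooth valuations are dense, and an integral $\int[\beta]\,d\nu(\beta)$ is a limit in norm of its Riemann sums. \qed
\end{paragraphlist}

\section{Product and exterior product.}\label{S:product}
\begin{paragraphlist}
\item In this section we prove parts (1) and (2) of Theorem \ref{T:main}. Let $\phi\in Val_i(V)$, and let $\psi\in Val_j(V)$ have Crofton measure $\nu$. Define
\begin{equation}\label{E:product}
(\phi\cdot\psi)(w)=\int\phi(\iota_\beta w)\,d\nu(\beta),\qquad w\in Dec_{i+j}(V).
\end{equation}
This is a continuous function satisfying (\ref{E:hom}), and $\|\phi\cdot\psi\|\le\|\phi\|\int\|\beta\|\,d|\nu|(\beta)$.

\begin{proposition}\label{P:product}
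Formula (\ref{E:product}) does not depend on the choice of $\nu$. It defines a bilinear map $Val(V)\times Val^{Cr}(V)\to Val(V)$, continuous in the first argument, such that $T^*(\phi\cdot\psi)=T^*\phi\cdot T^*\psi$ for all linear maps $T$. Both $Val^{Cr}(V)$ and $Val^\infty(V)$ are commutative associative graded algebras with unit $\chi$.
\end{proposition}
{\bf Proof.} For $\phi=[\alpha]$ the right hand side of (\ref{E:product}) equals
$$\int|\langle\alpha\wedge\beta,w\rangle|\,d\nu(\beta)=\psi(\iota_\alpha w),$$
which does not involve $\nu$. By Corollary \ref{C:dense} the independence of $\nu$ follows for all $\phi$.

If $\phi$ has Crofton measure $\mu$, then
\begin{equation}\label{E:wedge}
\phi\cdot\psi=\iint[\alpha\wedge\beta]\,d\mu(\alpha)\,d\nu(\beta)\in Val^{Cr}(V).
\end{equation}
The wedge product is associative, commutative up to sign, has unit 1, and commutes with $T^\vee$. This proves all the assertions for $Val^{Cr}(V)$. The formula for $T^*$ extends to all $\phi$ by density. It shows that an element of $GL(V)$ fixing $\phi$ and $\psi$ fixes $\phi\cdot\psi$. Hence $Val^\infty(V)$ is a subalgebra. \qed

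\item Let $p_X,p_Y$ be the projections of $X\times Y$ to its factors. For $\phi\in Val(X)$ and $\psi\in Val^{Cr}(Y)$ put
$$\phi\boxtimes\psi=p_X^*\phi\cdot p_Y^*\psi.$$
This map is bilinear and continuous in $\phi$. Proposition \ref{P:product} gives
\begin{equation}\label{E:natural}
(S\times T)^*(\phi\boxtimes\psi)=S^*\phi\boxtimes T^*\psi
\end{equation}
for linear maps $S,T$, and in particular the equivariance. For $X=Y=V$ it also gives $\Delta^*(\phi\boxtimes\psi)=\phi\cdot\psi$.

\begin{proposition}\label{P:fourier}
For $\phi\in Val(X)$ and $\psi\in Val^{Cr}(Y)$ one has $\cf(\phi\boxtimes\psi)=\cf\phi\boxtimes\cf\psi$.
\end{proposition}
{\bf Proof.} By density we may take $\phi=[\alpha]$. Let $\psi=\int[\beta]\,d\nu(\beta)$. By (\ref{E:fourier}) and (\ref{E:wedge}) the two sides are
$$\int[\iota_{\alpha\wedge\beta}(\omega_X\wedge\omega_Y)]\,d\nu(\beta)\quad\text{and}\quad\int[\iota_\alpha\omega_X\wedge\iota_\beta\omega_Y]\,d\nu(\beta).$$
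The multivectors in the brackets agree up to sign. \qed

\item It remains to check that $\boxtimes$ is the operation defined in \cite{A}, Section 12. That definition has two steps.

First, the exterior product of $\phi\in Val(X)$ with the Lebesgue measure $[\omega_Z^\vee]\in D(Z)$ is declared to be $e_*\phi$, where $e\colon X\to X\times Z$ is the inclusion of the first factor. Since $e^\vee$ is the projection to $X^\vee$, Proposition \ref{P:fourier} and (\ref{E:fourier}) give
$$e_*\phi=\cf(\cf\phi\boxtimes\chi)=\phi\boxtimes[\omega_Z^\vee],$$
as required.

Second, the exterior product of $\phi$ with a smooth valuation $\cd f$ on $Y$ is declared to be
$$\int(Id_X\times p_F)^*(\phi\boxtimes\mu_F)\,f(F)\,dF.$$
By (\ref{E:natural}) this equals $\int(\phi\boxtimes[\beta_F])\,f(F)\,dF$, which is $\phi\boxtimes\cd f$ by (\ref{E:product}). Parts (1) and (2) of Theorem \ref{T:main} are proved.
\end{paragraphlist}

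\section{Poincar\'e duality.}\label{S:poincare}
{\bf Proof of Theorem \ref{T:main}(3).} For $F\in Gr_i^V$ one has $\iota_{\beta_F}\omega=w_F$ up to a unit of $\co$, as is seen in a basis of $\Lam$ extending a frame of $F$. So for $\phi\in Val_i(V)$ and $f\in C^\infty(Gr_i^V)$ formula (\ref{E:product}) gives
$$(\phi\cdot\cd f)(\omega)=\int_{Gr_i^V}\phi(F)f(F)\,dF.$$
If $\phi\ne0$, this is non-zero for any locally constant $f$ which is uniformly close enough to $\bar\phi$. Take $\psi=\cd f$. \qed

\section{Radon transform.}\label{S:radon}
\begin{paragraphlist}
\item Let $0\le i\le n/2$ and $m=n-i$. For $f\in C^\infty(Gr_i^V)$ and $W\in Gr_m^V$ put
$$(Rf)(W)=\int_{Gr_i^W}f(E)\,dE,$$
where $dE$ is the $GL(W\cap\Lam)$-invariant probability measure. The operator $R$ commutes with $K$, so it maps $C_r(Gr_i^V)$ to $C_r(Gr_m^V)$.

\begin{theorem}\label{T:radon}
The map $R\colon C^\infty(Gr_i^V)\to C^\infty(Gr_{n-i}^V)$ is bijective.
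\end{theorem}

\item {\bf Proof.} The case $i=0$ is trivial, so let $i\ge1$. Fix $r$ and $\theta$. By (\ref{E:dim}) and $K$-equivariance it suffices to show that $\delta_{W_0}\in R(C_r(Gr_i^V))$ for $W_0=\FF^m\times\{0\}$.

Let $\eta=(0\ \ 1_i)\in M_{i,n}$. By Lemma \ref{L:orbit} and (\ref{E:orth}), for every frame $x$ of $W\in Gr_m^V$ we have
$$\delta_{W_0}(W)=\int_{M_{m,i}}\theta(\tr(\eta xy))\,dy.$$
Let $h_y(W)$ be the average of $\theta(\tr(\eta xy))$ over all frames $x$ of $W$. Then $\delta_{W_0}=\int h_y\,dy$. This is a finite linear combination, since $h_y$ depends only on $y$ modulo $\mm^r$. So it is enough to show that each $h_y$ lies in $R(C_r(Gr_i^V))$.

The function $h_y$ does not change when $y$ is multiplied on the left by an element of $GL_m(\co)$. As $i\le m$, the columns of $y$ lie in an $i$-dimensional subspace of $\FF^m$, and $GL_m(\co)$ moves this subspace to $\FF^i\times\{0\}$. Thus we may assume that $y=\binom{t}{0}$ with $t\in M_{i,i}$. Then $xy=x't$, where $x'$ consists of the first $i$ columns of $x$.

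For $E\in Gr_i^V$ let $f(E)$ be the average of $\theta(\tr(\eta x't))$ over all frames $x'$ of $E$. Then $f\in C_r(Gr_i^V)$, because $gx'\equiv x'$ for $g\in K_r$. Now let $x$ be a uniformly distributed frame of $W$. Its part $x'$ is a frame of a uniformly distributed subspace $E\in Gr_i^W$, and the distribution of $x'$ is invariant under right multiplication by $GL_i(\co)$. Averaging first over this group, we get $h_y(W)=(Rf)(W)$. \qed
\end{paragraphlist}

\section{Hard Lefschetz theorem.}\label{S:HL}
Part (4) of Theorem \ref{T:main} follows from Theorem \ref{T:radon} and the next lemma.

\begin{lemma}
Let $0\le i<n/2$. There is $c>0$ such that $\phi\cdot V_1^{n-2i}=c\,R\phi$ for all $\phi\in Val_i^\infty(V)$.
\end{lemma}
{\bf Proof.} The valuation $\int_{M_{1,n}}[\xi]\,d\xi$ is positive and $K$-invariant, so it is a positive multiple of $V_1$. Put $k=n-2i$. By (\ref{E:wedge}), $V_1^k=c'\int_{M_{k,n}}[\xi_\wedge]\,d\xi$ with $c'>0$. Hence for $W\in Gr_{n-i}^V$
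$$(\phi\cdot V_1^k)(W)=c'\int_{M_{k,n}}\phi(\iota_{\xi_\wedge}w_W)\,d\xi.$$
The multivector $\iota_{\xi_\wedge}w_W$ lies in $Dec_i(W)$. It is non-zero on a non-empty open set of $\xi$, and there it determines a subspace $E_\xi\in Gr_i^W$. Let $\lambda_W$ be the image of the measure $c'\|\iota_{\xi_\wedge}w_W\|\,d\xi$ under $\xi\mapsto E_\xi$. This is a finite non-zero positive measure, and
$$(\phi\cdot V_1^k)(W)=\int_{Gr_i^W}\phi(E)\,d\lambda_W(E).$$
By construction every $g\in K$ carries $\lambda_W$ to $\lambda_{gW}$. So the total mass $c$ of $\lambda_W$ does not depend on $W$. Every element of $GL(W\cap\Lam)$ extends to an element of $K$, and hence preserves $\lambda_W$. Therefore $\lambda_W=c\,dE$. \qed

\section{Convolution.}\label{S:convolution}
{\bf Proof of Theorem \ref{T:main}(5).} The dual of the addition map of $V$ is the diagonal map $\Delta$ of $V^\vee$. By the definition of $a_*$ and Proposition \ref{P:fourier}, for smooth $\phi,\psi$ we have
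$$\phi\ast\psi=\cf\Delta^*\cf(\phi\boxtimes\psi)=\cf(\cf\phi\cdot\cf\psi).$$
So the bijection $\cf\colon Val^\infty(V^\vee)\to Val^\infty(V)$ carries the product to the convolution. It takes degree $k$ to degree $n-k$, and the unit $\chi$ to the Lebesgue measure $[\omega^\vee]$. It takes the valuation $V_1$ of the dual lattice to a non-zero $K$-invariant valuation of degree $n-1$, that is, to a non-zero multiple of $V_{n-1}$. All the assertions now follow from parts (2), (3), and (4) for $V^\vee$. \qed

\end{document}
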